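# Predicting bright-dark solitons and rogue waves over long distances via a distance-weighted PINN: sharp error laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** A physics-informed neural network (PINN) with a distance-weighted loss is proposed for waves on a nonzero background of the coupled nonlinear Schrödinger equation. Once the loss is small, the prediction error is at most a constant times its square root. The constant does not depend on the propagation distance, the time window or the network. For bright-dark N-solitons of the mixed-type equation, including molecules and collisions, errors are amplified at most linearly with distance, and the error in the pulse shape is amplified only by a bounded factor. This also proves that these solitons are nonlinearly stable, although their energy is indefinite. For rogue waves of the Manakov-type equation, errors are amplified at the modulation instability rate of the background. Both growth laws are sharp.

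## 1. Introduction

Two interacting optical modes are modelled by the coupled nonlinear Schrödinger equation (CNLSE)

$$iQ_{j,z}+Q_{j,tt}+2(|Q_1|^2+\sigma|Q_2|^2)Q_j=0,\qquad j=1,2, \tag{1}$$

where $z$ is the distance and $t$ the retarded time. The Manakov type, $\sigma=1$, supports rogue waves. The mixed type, $\sigma=-1$, supports bright-dark solitons [2].

Wu, Fang, Wang, Wu and Dai [1] adapted the PINN of Raissi et al. [3] to Eq. (1), using one subnetwork for each component. They predicted seven kinds of waves over short distances. Five lie on a nonzero background: two rogue waves and three bright-dark solutions. For single solitons and molecules they observed errors that grow with distance, and for collisions they found no rule. Their evidence is numerical and requires comparison with the exact solution.

Rigorous PINN bounds for dispersive equations were obtained by Bai et al. [4] through Gronwall's inequality, which costs an exponential factor. Alejo et al. [5] treated the scalar focusing equation on the line, and Freire et al. [6] treated generalized KdV equations. The constant in [5] depends on a space-time norm of the network, which for a soliton grows with the distance. The authors of [5] propose adapting orbital stability theory to networks. For conservative time-stepping schemes, linear error growth near a scalar soliton was found by Durán and Sanz-Serna [7].

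Nonlinear stability is known for vector solitons of the focusing system [8,9], and for a scalar branch of a coupled defocusing system [10]. We know of no such theorem for bright-dark solitons of the mixed type. The obstacle is that the kinetic energy $\int(|Q_{1,t}|^2-|Q_{2,t}|^2)\,dt$ has infinitely many directions of each sign.

This paper makes three contributions.

(i) For bright-dark N-solitons we replace the exponential factor by a linear one. With total defect $\varepsilon$, the guaranteed prediction distance rises from order $\log(1/\varepsilon)$ to order $1/\varepsilon$.

(ii) We prove Lipschitz orbital stability of these solitons for all distances, allowing a forcing term.

(iii) We find the corresponding law for rogue waves, derive the loss weights from the two laws, and show that the laws cannot be improved.

Several tools come from earlier work. Removing solitons by a Bäcklund transformation to prove stability follows Mizumachi and Pelinovsky [11] and Koch and Tataru [12]. Subtracting the soliton part of a spectral invariant follows [12] and Killip and Vişan [13]. Koch and Liao [14] used transmission-coefficient energies and a distance modulo local phases for the scalar Gross–Pitaevskii equation. The new ingredients are the positivity identity (18) for the indefinite system and soliton removal estimates that are uniform through collisions.

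## 2. Distance-weighted PINN method

For a background of amplitude $\rho$ and frequency $\omega$, put

$$Q=\rho\, e^{i(\omega t-\omega^2z+2\sigma\rho^2z)}\,q\big(\rho^2z,\rho(t-2\omega z)\big),\qquad q=(u,v).$$

Equation (1) becomes $f[q]=0$, where

$$f[q]:=iq_z+q_{tt}+2(|u|^2+\sigma|v|^2-\sigma)\,q. \tag{2}$$

The background is $S_0=(0,1)$. The solutions considered here tend to constant states $q_\pm=(0,v_\pm)$, $|v_\pm|=1$, as $t\to\pm\infty$. These states are known from the input pulse.

Let $\mathcal N(z,t)\in\mathbb C^2$ be the output of the two subnetworks of [1], or of any smooth network. In the spirit of [15], we build the boundary states into the prediction:

$$\hat q=\eta(t)\,\mathcal N(z,t)+(1-\eta(t))\,q_{\operatorname{sgn}t}. \tag{3}$$

Here $\eta$ is smooth, equals $1$ for $|t|\le L-1$ and vanishes for $|t|\ge L$, with a fixed transition profile. More generally, a smooth field on $[0,Z]\times\mathbb R$ is called *admissible* if, for some $L$, it equals $q_\pm$ for $\pm t\ge L$.

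Write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm, $e=\hat q-q$ and $f=f[\hat q]$. Define the plain and weighted defects

$$\varepsilon(z)=\|e(0)\|+\int_0^z\|f(s)\|\,ds,\qquad \varepsilon_\Omega(z)=\Omega(z)\|e(0)\|+\int_0^z\Omega(z-s)\|f(s)\|\,ds, \tag{4}$$

with $\Omega(z)=e^{2z}$ for rogue waves and $\Omega(z)=1+z$ for bright-dark solitons. The proposed loss is

$$loss=\Omega(Z)^2\|e(0)\|^2+Z\int_0^Z\Omega(Z-s)^2\|f(s)\|^2\,ds. \tag{5}$$

It uses only the input pulse and the residual in the window $|t|\le L$. It emphasizes early residuals, as causal training does [16]. Its infimum over windows and sine networks is zero. Indeed, the cutoff error vanishes as $L\to\infty$, and trigonometric polynomials are dense in $C^2$ on a rectangle.

The change of method matters. Add to the first component of an exact solution the packet $g(t-2n(z-Z))e^{i(nt-n^2z)}$, where $g$ is a smooth bump inside the window. The residual is bounded uniformly in $n$, and the packet meets the window only when $Z-z\le L/n$. The initial, boundary and residual mean squares of [1], taken as integrals, are therefore $O(1/n)$. Yet the error at $z=Z$ equals $\|g\|$.

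We will use one standard estimate. Let $\mathcal X=C^0_zH^2_t\cap C^1_zL^2_t$.

**Lemma 1.** *Let $p$ be bounded and $\hat p-p\in\mathcal X$ on an interval $[z_0,z_1]$ of length at most one. If*

$$\delta=\|(\hat p-p)(z_0)\|+\int_{z_0}^{z_1}\big(\|f[\hat p]\|+\|f[p]\|\big)dz$$

*is small, then $\|\hat p-p\|_{L^\infty_zL^2_t}+\|\hat p-p\|_{L^4_zL^\infty_t}\le C\delta$. The constants depend only on $\sup|p|$.*

*Proof.* The difference $y$ satisfies $iy_z+y_{tt}=f[\hat p]-f[p]+O(|y|+|y|^3)$. The Strichartz estimate [17] bounds the sum $X$ of the two norms by the initial $L^2$ norm plus the $L^1_zL^2_t$ norm of the right side. On an initial interval of length $h$ this gives $X\le C(\delta+hX+h^{1/2}X^3)$. Fix $h$ with $Ch\le1/2$, use continuity, and iterate. ∎

## 3. Error laws for data-driven solutions

### 3.1. Rogue waves of the Manakov-type CNLSE

After a constant unitary rotation, the first- and second-order rogue waves [18] used in [1] satisfy $q-S_0\in\mathcal X$ on bounded intervals. They obey $|q|^2=1+\partial_t^2\log\tau$, with

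$$\tau_1=1+4t^2+16z^2,\qquad \tau_2=\tfrac13(t^2+4z^2)^3+\tfrac14(t^2-12z^2)^2+\tfrac3{64}(12t^2+176z^2+1).$$

For any positive polynomial $\tau$ whose leading part is a multiple of a power of $t^2+4z^2$, we have $\partial_t^2\log\tau=O((1+t^2+z^2)^{-1})$. Hence

$$\Gamma:=\int_{\mathbb R}\big(\|q(z)\|_\infty^2-1\big)dz<\infty. \tag{6}$$

**Theorem 1.** *Let $\sigma=1$ and $\Omega(z)=e^{2z}$. Let $q$ be a smooth bounded solution satisfying (6), with $q-S_0\in\mathcal X$ on bounded intervals. There are $C,\varepsilon_0>0$, depending only on $\Gamma$ and $\sup|q|$, such that every admissible $\hat q$ with $\varepsilon_\Omega(Z)\le\varepsilon_0$ satisfies $\|e(z)\|\le C\varepsilon_\Omega(z)$ on $[0,Z]$.*

*Proof.* Subtracting the two equations gives

$$\tfrac12\tfrac{d}{dz}\|e\|^2=\operatorname{Im}\!\int e^\dagger f-2\int\big(2\operatorname{Re}(e^\dagger q)+|e|^2\big)\operatorname{Im}(e^\dagger q).$$

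Since $2|\operatorname{Re}w\operatorname{Im}w|\le|w|^2$,

$$\tfrac{d}{dz}\|e\|\le\big(2\|q\|_\infty^2+2\|q\|_\infty\|e\|_\infty\big)\|e\|+\|f\|.$$

As long as $\int_0^z\|e\|_\infty\le1$, Gronwall's inequality and (6) give $\|e(z)\|\le C\varepsilon_\Omega(z)$.

In that range, for an integer $m$, both $\|e(m)\|$ and the residual integral over $[m,m+1]\cap[0,Z]$ are at most $Ce^{-2(Z-m)}\varepsilon_\Omega(Z)$. Lemma 1 and a geometric sum give $\int_0^z\|e\|_\infty\le C\varepsilon_\Omega(Z)\le1/2$. By continuity the range is all of $[0,Z]$. ∎

### 3.2. Bright-dark solitons of the mixed-type CNLSE

Now $\sigma=-1$. A prime denotes $\partial_t$.

#### 3.2.1. Exact solutions and main theorem

For a field $p=(u,v)$, consider the Lax equation

$$\psi'=U\psi,\qquad U=\lambda\Lambda+P[p],\qquad P[p]=\begin{pmatrix}0&u&v\\-\bar u&0&0\\ \bar v&0&0\end{pmatrix}, \tag{7}$$

where $\Lambda=\operatorname{diag}(1,-1,-1)$. With $V=2i\lambda U+i\Lambda(P'-P^2+I)$, direct computation gives

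$$U_z-V'+[U,V]=P\big[-if[p]\big]. \tag{8}$$

Let $J=\operatorname{diag}(1,1,-1)$. Suppose $\psi$ solves (7) at $\lambda_0$, with $\operatorname{Re}\lambda_0\ne0$ and $\psi^\dagger J\psi>0$. The Darboux transformation (see [19]) is

$$\Pi=\frac{\psi\psi^\dagger J}{\psi^\dagger J\psi},\qquad D(\lambda)=I-\frac{2\operatorname{Re}\lambda_0}{\lambda+\bar\lambda_0}\Pi,\qquad \tilde p=p+4\operatorname{Re}\lambda_0\,(\Pi_{12},\Pi_{13}). \tag{9}$$

We have $\Pi^2=\Pi$, $\Pi^\dagger J=J\Pi$ and

$$\Pi'=[P,\Pi]+\lambda_0\Lambda\Pi+\bar\lambda_0\Pi\Lambda-2\operatorname{Re}\lambda_0\,\Pi\Lambda\Pi.$$

Substitution then gives three properties.

- **(D1)** $D(\lambda)$ maps solutions of (7) for $p$ to solutions for $\tilde p$, and $D(\lambda)^\dagger JD(-\bar\lambda)=J$.
- **(D2)** $\psi/(\psi^\dagger J\psi)$ solves (7) for $\tilde p$ at $-\bar\lambda_0$. The transformation built from it returns $p$.
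- **(D3)** $|\tilde u|^2-|u|^2=-4\operatorname{Re}\lambda_0\,\Pi_{22}'$ and $|\tilde v|^2-|v|^2=4\operatorname{Re}\lambda_0\,\Pi_{33}'$.

For $\operatorname{Re}\lambda\neq0$, let $k=k(\lambda)$ be the root of $k-1/k=2\lambda$ with $|k|>1$, and let $\mu=(k+1/k)/2$. For $p=S_0$, a fundamental matrix of (7) is $Ee^{\Delta t}$, where

$$\Delta=\operatorname{diag}(\mu,-\lambda,-\mu),\qquad E=(E_1,E_2,E_3)=\begin{pmatrix}1&0&-1/k\\0&1&0\\1/k&0&1\end{pmatrix}. \tag{10}$$

The numbers $\operatorname{Re}\mu$ and $\operatorname{Re}\lambda$ have the same sign, and $|\operatorname{Re}\mu|>|\operatorname{Re}\lambda|$. So the three exponents have distinct real parts.

Fix $N\ge1$ and distinct wave numbers $\mathbf k=(k_1,\dots,k_N)$ with $\operatorname{Re}k_j<0$ and $|k_j|>1$. Put $\lambda_j=(k_j-1/k_j)/2$ and $\nu_j=-\bar\lambda_j$. For $\mathbf c\in(\mathbb C\setminus\{0\})^N$, take the seed solutions

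$$\psi_j=e^{-\lambda_jt}(\xi_j,\,1,\,\xi_j/k_j)^T,\qquad \xi_j=c_je^{k_jt}. \tag{11}$$

Starting from $S_0$, define $S_j,\Pi_j,D_j$ by applying (9) to $S_{j-1}$ with the solution

$$\chi_j=D_{j-1}(\lambda_j)\cdots D_1(\lambda_j)\psi_j.$$

Lemma 2 shows that this is always possible. Write $S_{\mathbf k,\mathbf c}=S_N$, and let $\mathcal M_{\mathbf k}$ be the set of these profiles as $\mathbf c$ varies.

Replacing $c_j$ by $c_je^{ik_j^2z}$ makes the seeds, up to scalar factors, solve $\psi_z=V\psi$ too. The result is the bright-dark N-soliton solution $S(z;\mathbf c)$. For $N=1$,

$$u=\frac{4\operatorname{Re}\lambda_1\,\xi_1}{1+R},\qquad v=\frac{1-(k_1/\bar k_1)R}{1+R},\qquad R=(1-|k_1|^{-2})|\xi_1|^2.$$

Up to a constant phase, $N=1,2$ give the soliton, molecule and collision families of [2] used in [1]. The condition $|k_j|>1$ is the regularity condition of [2], and the sign of $\operatorname{Re}k_j$ is a normalization.

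A *phase* is a real $C^1$ function $\theta(t)$ whose derivative decays exponentially. We compare shapes by

$$d(p,p_1)=\inf_\theta\big(\|p-e^{i\theta}p_1\|+\|\theta'\|\big). \tag{12}$$

This obeys the triangle inequality and $d(p,p_1)\le\|p-p_1\|$. It bounds the $L^2$ difference of the moduli of each component.

**Theorem 2.** *There are $C,\varepsilon_0>0$, depending only on $\mathbf k$, with the following property. Let $q=S(z;\mathbf c)$, let $Z>0$ be arbitrary, and let $\hat q$ be admissible with $\varepsilon(Z)\le\varepsilon_0$. Then, for $0\le z\le Z$,*

$$d(\hat q(z),\mathcal M_{\mathbf k})\le C\varepsilon(z), \tag{13}$$

$$\|\hat q(z)-q(z)\|\le C\Big[(1+z)\|e(0)\|+\int_0^z(1+z-s)\|f(s)\|\,ds\Big]. \tag{14}$$

Since the constants do not depend on $L$, cutoff and mollification extend the theorem to all $\hat q$ with $\hat q-q\in\mathcal X$. Taking $f=0$ gives orbital stability: an exact solution in this class with $\|e(0)\|\le\varepsilon_0$ stays within $d$-distance $C\|e(0)\|$ of $\mathcal M_{\mathbf k}$.

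The rest of this section proves the theorem. All constants and smallness thresholds are uniform in $\mathbf c$, and in wave numbers in a small fixed neighbourhood of $\mathbf k$.

#### 3.2.2. Uniform estimates for the Lax equation

Let $\mathcal E$ be the class of continuous fields that converge exponentially, as $t\to\pm\infty$, to states $(0,v_\pm)$ with $|v_\pm|=1$.

**Lemma 2.**

*(i) $\chi_j^\dagger J\chi_j\asymp|\chi_j|^2\asymp|\psi_j|^2$. In particular the $\Pi_j$ are uniformly bounded.*

*(ii) $S=S_{\mathbf k,\mathbf c}$ belongs to $\mathcal E$. Both $S$ and $S'$ are uniformly bounded, and $|S|\ge1/2$ outside a set of uniformly bounded measure. If $c_j^*=e^{\zeta_j}c_j$, then $\|S_{\mathbf k,\mathbf c^*}-S\|\le C\sum_j|\zeta_j|$.*

*(iii) For $\mathbf k^*$ near $\mathbf k$, $d(S_{\mathbf k^*,\mathbf c^*},\mathcal M_{\mathbf k})\le C|\mathbf k^*-\mathbf k|$.*

Here and below a star labels a second set of parameters; complex conjugation is always a bar.

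*Proof.* (i) Write $\psi_j=(x_j,y_j,x_j/k_j)^T$. Since $2(\bar\lambda_i+\lambda_l)=(\bar k_i+k_l)(1-1/(\bar k_ik_l))$,

$$M_{il}:=-\frac{\psi_i^\dagger J\psi_l}{\bar\lambda_i+\lambda_l}=-\frac{2\bar x_ix_l}{\bar k_i+k_l}-\frac{\bar y_iy_l}{\bar\lambda_i+\lambda_l}.$$

The Cauchy matrices $-1/(\bar k_i+k_l)$ and $-1/(\bar\lambda_i+\lambda_l)$ are positive definite. Hence $M\ge c\operatorname{diag}(|\psi_j|^2)$.

The first transformation sends $\psi_i$ to $\psi_i-\psi_1M_{1i}/M_{11}$. This replaces $M_{il}$ by the Schur complement $M_{il}-M_{i1}M_{1l}/M_{11}$. Inductively, $\chi_j^\dagger J\chi_j/(2|\operatorname{Re}\lambda_j|)$ is the $j$-th pivot of $M$, so it is at least $c|\psi_j|^2$. The bounds on $\Pi_1,\dots,\Pi_{j-1}$ give $|\chi_j|\le C|\psi_j|$, which closes the induction.

(ii) The projectors depend only on the lines spanned by the seeds, and (i) remains valid when $x_j=0$ or $y_j=0$. Thus $S=\Sigma(\mathbf k,\xi_1,\dots,\xi_N)$, where $\Sigma$ is smooth in $\mathbf k$ and on a compact product of Riemann spheres.

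At a corner $\xi\in\{0,\infty\}^N$, the transformations preserve the second coordinate axis and the plane of the other two. So $u=0$ there. The corner seeds are pure exponential solutions, so the $D_j$ are constant in $t$ and $U$ is similar to its background value. From $\operatorname{tr}U^2=3\lambda^2+2(|v|^2-|u|^2)$ we get $|v|=1$.

Define $t_j$ by $|\xi_j(t_j)|=1$. The spherical distance from $\xi_j(t)$ to $\{0,\infty\}$ is $O(e^{-\gamma|t-t_j|})$ for some $\gamma>0$. So is the derivative of $\Sigma$ with respect to $\log\xi_j$. This gives (ii).

(iii) Move the wave numbers along the segment from $\mathbf k^*$ to $\mathbf k$, keeping $t_j$ and $\xi_j(t_j)$ fixed. At the corner nearest to $\xi(t)$, write $\Sigma=(0,e^{i\alpha(\mathbf k,t)})$. Here $\alpha$ is smooth in $\mathbf k$, and is a step function of $t$ with at most $N$ jumps.

The $\mathbf k$-derivative of $e^{-i\alpha}S$ is $O\big(\sum_j(1+|t-t_j|)e^{-\gamma|t-t_j|}\big)$, which is bounded in $L^2$. The step function $\alpha(\mathbf k^*,\cdot)-\alpha(\mathbf k,\cdot)$ has jumps $O(|\mathbf k^*-\mathbf k|)$. Its mollification is the required phase. ∎

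Put $\|W\|_{\rm ul}=\sup_s\int_s^{s+1}|W|$. This is at most $\|W\|$ and at most $\|W\|_\infty$. The next lemma is the classical diagonalization of asymptotic integration [20].

**Lemma 3.** *Let $\Delta$ be a constant diagonal matrix whose entries have real parts at least $\gamma>0$ apart. If $\|W\|_{\rm ul}$ is small, there is an off-diagonal $Y$, holomorphic in $W$, with*

$$|Y(t)|\le C\int e^{-\gamma|t-s|}|W(s)|\,ds,$$

*such that $y=(I+Y)x$ turns $y'=(\Delta+W)y$ into*

$$x_l'=(\Delta_l+w_l)x_l,\qquad w_l=(W+WY)_{ll}.$$

*In particular $\|Y\|_\infty\le C\|W\|_{\rm ul}$ and $\|Y\|\le C\|W\|$.*

*Proof.* The required equations are

$$Y_{il}'=(\Delta_i-\Delta_l)Y_{il}+(W+WY)_{il}-Y_{il}w_l,\qquad i\ne l.$$

Integrate each from the end of the line for which its exponential kernel decays. The resulting map is a contraction on $\|Y\|_\infty\le1/2$, and its image obeys the stated bound. Its iterates are polynomial in $W$ and converge uniformly. ∎

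We call the $x_l$ *modes*. The lemma also applies on a half-line, by extending $W$ by zero.

Let $T_j(\lambda)=D_j\cdots D_1E$. By Lemma 2(i), $T_j$ and $T_j^{-1}$ are uniformly bounded on compact sets of $\lambda$ that avoid the imaginary axis and the points $\lambda_i,\nu_i$, $i\le j$. For a phase $\theta$, put $G=\operatorname{diag}(e^{i\theta},1,1)$. The substitution $\psi=GT_jy$ turns (7) into

$$y'=(\Delta+W)y,\qquad W=T_j^{-1}\big(P[e^{-i\theta}p-S_j]-G^{-1}G'\big)T_j. \tag{15}$$

#### 3.2.3. A positive conserved functional

Let $p\in\mathcal E$ and $\operatorname{Re}\lambda>0$. Let $\varphi=(\varphi_1,\varphi_2,\varphi_3)^T$ be the solution of (7) with $e^{-\mu t}\varphi\to(1,0,\bar v_-/k)^T$ at $-\infty$. Define the inverse transmission coefficient

$$A(\lambda;p)=\lim_{t\to+\infty}e^{-\mu t}\varphi_1 .$$

Since $\mu$ is the dominant exponent, the Volterra series on the two half-lines converge. They show that $A$ is holomorphic in $\lambda$, and continuous along families with uniform exponential bounds.

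Lemma 3 on far half-lines shows that $\varphi$ spans the solutions decaying at $-\infty$. It also shows that $A=0$ exactly when $\varphi$ decays at $+\infty$ as well.

Fix a real $K>1+\max_j|\nu_j|$. With a constant $B$ chosen in Lemma 5, set

$$H(p)=\int\big(|v|^2-1+B|u|^2\big)dt-2\mu(K)\log|A(K;p)|. \tag{16}$$

Call a zero $\nu$ of $A$ *removable* if its eigenfunction satisfies $\inf_t\varphi^\dagger J\varphi/|\varphi|^2>0$. *Removing* it means applying (9) with this eigenfunction.

**Lemma 4.** *Let $\tilde p$ result from removing a zero $\nu\ne K$, and put $\kappa=k(\nu)$. Then $\tilde p\in\mathcal E$ and*

$$A(\lambda;p)=\frac{k-\kappa}{k+\bar\kappa}A(\lambda;\tilde p),\qquad H(p)=H(\tilde p)+H_{\rm sol}(\nu), \tag{17}$$

*where*

$$H_{\rm sol}(\nu)=4B\operatorname{Re}\nu-2\operatorname{Re}\frac1\kappa-2\mu(K)\log\Big|\frac{k(K)-\kappa}{k(K)+\bar\kappa}\Big|.$$

*Proof.* At $+\infty$ the eigenfunction combines the second and third modes. The third eigenvector is $J$-negative, so the second mode is present, and it dominates. Thus $\Pi$ converges exponentially to the projector onto $(0,1,0)^T$ at $+\infty$, and onto $(1,0,\bar v_-/\kappa)^T$ at $-\infty$. It follows that $\tilde p\in\mathcal E$, with $\tilde v_+=v_+$ and $\tilde v_-=-v_-\kappa/\bar\kappa$.

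The matrix $D(\lambda)$ leaves the limit of $e^{-\mu t}\varphi_1$ at $+\infty$ unchanged. It multiplies the limit at $-\infty$ by

$$1-\frac{2\operatorname{Re}\nu}{\lambda+\bar\nu}\cdot\frac{1-1/(k\bar\kappa)}{1-|\kappa|^{-2}}=\frac{k-\kappa}{k+\bar\kappa}.$$

This gives the formula for $A$. By (D3), $\int(|u|^2-|\tilde u|^2)=4\operatorname{Re}\nu$ and $\int(|v|^2-|\tilde v|^2)=-2\operatorname{Re}(1/\kappa)$. ∎

By (D2) and Lemma 2(i), removing $\nu_j$ from $S_j$ gives $S_{j-1}$. Since $A(\cdot;S_0)=1$, the zeros of $A(\cdot;S_N)$ are exactly $\nu_1,\dots,\nu_N$, and they are simple.

**Lemma 5.** *The constant $B$ can be chosen so that the following holds. If $p\in\mathcal E$ and $\delta=\|p-e^{i\theta}S_0\|_{\rm ul}+\|\theta'\|_{\rm ul}$ is small for some phase $\theta$, then $A(K;p)\ne0$ and $d(p,S_0)^2\le CH(p)$.*

*Proof.* Work at $\lambda=K$ and put $\beta=1/k(K)\in(0,1)$. Then $\mu=K+\beta$, $2K\beta=1-\beta^2$ and $2\mu\beta=1+\beta^2$.

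By (15) and Lemma 3, $\varphi$ is the first mode. It grows at $+\infty$, so $A\ne0$. The ratios $a=\varphi_2/\varphi_1$ and $b=\varphi_3/\varphi_1$ obey $|a|+|b-\beta e^{-i\theta}|\le C\delta$. They converge exponentially to $0$ and $\beta\bar v_\pm$. Equation (7) gives

$$a'=-\bar u-(2K+ua+vb)a,\qquad b'=\bar v-(2K+ua+vb)b,$$

$$\log|A|=\int\big(\operatorname{Re}(ua+vb)-\beta\big)dt.$$

Since $\|ua+vb-\beta\|_{\rm ul}\le C\delta$, the first equation yields $|a(t)|\le C\int_{-\infty}^te^{-2K(t-s)}|u(s)|\,ds$. Hence $\|a\|\le C\|u\|$.

Write $|b|^2=\beta^2(1+r)$ and $m=1/\beta-\beta r/2$. The second equation gives

$$\tfrac12\beta^2r'=\operatorname{Re}(vb)-|b|^2\big(2K+\operatorname{Re}(ua+vb)\big).$$

Therefore

$$|v|^2-1-2\mu\big(\operatorname{Re}(ua+vb)-\beta\big)-\tfrac\beta2r'=|v|^2-2m\operatorname{Re}(vb)+1+(1-\beta^2)r-\big(\tfrac1\beta-\beta r\big)\operatorname{Re}(ua).$$

Complete the square in $v$ and integrate, using $r(\pm\infty)=0$:

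$$H(p)=\int\Big[|v-m\bar b|^2+\beta^2\Big(1-\frac{|b|^2}4\Big)r^2+B|u|^2-\Big(\frac1\beta-\beta r\Big)\operatorname{Re}(ua)\Big]dt. \tag{18}$$

The last term contributes at most $C\|u\|^2$ in modulus, with $C$ independent of $B$. For a large fixed $B$ we obtain

$$\|v-m\bar b\|^2+\|r\|^2+\|u\|^2\le CH(p).$$

Finally write $\bar b=|b|e^{i\vartheta}$. Since $m|b|=1+O(r)$, we have $|v-e^{i\vartheta}|\le|v-m\bar b|+C|r|$. The equation for $b$ also gives

$$\vartheta'=(1+|b|^{-2})\operatorname{Im}\big((v-m\bar b)b\big)+\operatorname{Im}(ua).$$

So $\vartheta$ is a phase, and $\|p-e^{i\vartheta}S_0\|^2+\|\vartheta'\|^2\le CH(p)$. ∎

#### 3.2.4. Removing and restoring one soliton

**Lemma 6.** *Let $p\in\mathcal E$, let $\theta$ be a phase, and let $\nu$ be a zero of $A(\cdot;p)$. Suppose that*

$$\delta=\|p-e^{i\theta}S_j\|_{\rm ul}+\|\theta'\|_{\rm ul}+|\nu-\nu_j|$$

*is small. Then $\nu$ is removable, and*

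$$\|\Pi-G\Pi_jG^{-1}\|_\infty+\|\tilde p-e^{i\theta}S_{j-1}\|_{\rm ul}\le C\delta.$$

*Proof.* Translate so that $t_j=0$, that is, $|c_j|=1$. Put $\mu=\mu(\nu_j)$. We first diagonalize (7) for $(S_j,\nu_j)$ on each half-line.

The eigenfunction $X_1=\chi_j/(\chi_j^\dagger J\chi_j)$ has size comparable to $1/|\psi_j|$. This is comparable to $|e^{\mu t}|$ for $t\le0$ and to $|e^{-\nu_jt}|$ for $t\ge0$.

The background solutions at $\nu_j$ that are $J$-orthogonal to $\psi_j$ are spanned by

$$E_1e^{\mu t}-\bar c_j(1+\bar k_j^{-2})E_2e^{-\nu_jt}\qquad\text{and}\qquad E_3e^{-\mu t}.$$

Let $X_2,X_3$ be their images under $D_{j-1}(\nu_j)\cdots D_1(\nu_j)$. By (D1), they solve (7) for $(S_{j-1},\nu_j)$ and span $\ker\Pi_j$. Consider the frames

$$R_-=(e^{-\mu t}X_1,\ e^{\nu_jt}X_2,\ e^{\mu t}X_3)\quad(t\le0),$$

$$R_+=(e^{\nu_jt}X_1,\ e^{-\mu t}X_2,\ e^{\mu t}X_3)\quad(t\ge0).$$

In each, the first column has size comparable to one and spans $\operatorname{ran}\Pi_j$. The other two are a uniformly well-conditioned basis of $\ker\Pi_j$. Hence $R_\pm$ and $R_\pm^{-1}$ are bounded. So is $R_\pm'$, because each column solves a linear equation with bounded coefficients.

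By (D1) and (D2), $I-\Pi_j$ maps solutions for $(S_j,\nu_j)$ to solutions for $(S_{j-1},\nu_j)$. In the frames $R_\pm$, the equation for $(S_j,\nu_j)$ therefore reads

$$y_1'=\Delta^\pm_1y_1+b_2y_2+b_3y_3,\qquad y_l'=\Delta_l^\pm y_l\quad(l=2,3),$$

with bounded $b_l$ and

$$\Delta^-=\operatorname{diag}(\mu,-\nu_j,-\mu),\qquad \Delta^+=\operatorname{diag}(-\nu_j,\mu,-\mu).$$

Choose bounded solutions of $n_l'=(\Delta_1^\pm-\Delta_l^\pm)n_l+b_l$, and replace $y_1$ by $y_1-n_2y_2-n_3y_3$. This makes the system diagonal without changing the first column of the frame. We keep the name $R_\pm$ for the new frames.

Now write the eigenfunction of $p$ as $\varphi=GR_\pm y$. Then $y'=(\Delta^\pm+W)y$ with $\|W\|_{\rm ul}\le C\delta$, and Lemma 3 applies on each half-line.

On $t\le0$, decay forces $x_2=x_3=0$. So the angle between $\varphi$ and $GX_1$ is $O(\delta)$ there.

On $t\ge0$, decay forces $x_2=0$, and the bound at $t=0$ gives $|x_3(0)/x_1(0)|\le C\delta$. Since $\operatorname{Re}(\nu_j-\mu)<0$, we have $|x_3/x_1|\le C\delta$ for all $t\ge0$.

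The angle is thus $O(\delta)$ on the whole line. Lemma 2(i) gives removability and the estimate for $\Pi$. Formula (9) gives the estimate for $\tilde p$. ∎

**Lemma 7.** *Let $\tilde p$ result from $p\in\mathcal E$ by removing a zero $\nu$ near $\nu_j$. Let $k_i^*$ be near $k_i$ for $i<j$, and put $k_j^*=-\overline{k(\nu)}$. If the right side is small, then*

$$d\big(p,\mathcal M_{(k_1^*,\dots,k_j^*)}\big)\le C\,d\big(\tilde p,\mathcal M_{(k_1^*,\dots,k_{j-1}^*)}\big).$$

*For $j=1$ the set on the right is $\{S_0\}$.*

*Proof.* Choose a soliton $S_{j-1}^*$ and a phase such that $\delta=\|\tilde p-e^{i\theta}S_{j-1}^*\|+\|\theta'\|$ is small. By (D2), $p$ is the transform of $\tilde p$ by $\psi=\varphi/(\varphi^\dagger J\varphi)$ at $-\bar\nu$. Equation (15) and Lemma 3 give

$$\psi=GT_{j-1}^*(I+Y)x,\qquad \|Y\|+\|Y\|_\infty+\|w_l\|\le C\delta.$$

The mode exponents are $-\bar\mu,\bar\nu,\bar\mu$, where $\mu=\mu(\nu)$. By the proof of Lemma 4, $|\psi|\asymp1/|\varphi|$ grows like $|e^{\nu t}|$ at $+\infty$ and like $|e^{-\mu t}|$ at $-\infty$. Hence $x_3=0$ and $x_1x_2\ne0$.

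Pick $t_*$ with $|x_1/x_2|(t_*)=1$. Choose $c_j^*$ so that $\xi_j^*=c_j^*e^{k_j^*t}$ equals $x_1/x_2$ at $t_*$. Then

$$\frac{x_1}{x_2}=\xi_j^*\exp\int_{t_*}^t(w_1-w_2),\qquad \Big|\int_{t_*}^t(w_1-w_2)\Big|\le C\delta|t-t_*|^{1/2}.$$

The function $\xi_j^*$ approaches $0$ and $\infty$ exponentially. So the spherical distance between $x_1/x_2$ and $\xi_j^*$ is at most $C\delta e^{-\gamma|t-t_*|/2}$.

The angle between $\psi$ and $G\chi_j^*$ is therefore at most $C(|Y|+\delta e^{-\gamma|t-t_*|/2})$. By Lemma 2(i), the same bound holds for $|\Pi-G\Pi_j^*G^{-1}|$. Formula (9) now gives $\|p-e^{i\theta}S_j^*\|\le C\delta$. ∎

#### 3.2.5. Shape of the predicted solitons

**Proposition 8.** *There are $r_0,\delta_0>0$ such that the following holds for $p\in\mathcal E$ with $d(p,\mathcal M_{\mathbf k})<2\delta_0$.*

*(i) $A(\cdot;p)$ has exactly one zero $\nu_j(p)$ in each disc $|\lambda-\nu_j|\le r_0$, and it is simple. The functional*

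$$F(p)=H(p)-\sum_jH_{\rm sol}(\nu_j(p))$$

*is nonnegative and vanishes on $\mathcal M_{\mathbf k}$.*

*(ii) If $\Phi(p):=\sqrt{F(p)}+\sum_j|\nu_j(p)-\nu_j|$ is small, then $d(p,\mathcal M_{\mathbf k})\le C\Phi(p)$.*

*(iii) Suppose $d(p,\mathcal M_{\mathbf k})<\delta_0$ and $F(p)\le1$. For continuous, exponentially decaying $g$, at $\tau=0$,*

$$|\partial_\tau\nu_j(p+\tau g)|\le C\|g\|,\qquad |\partial_\tau F(p+\tau g)|\le C\sqrt{F(p)}\,\|g\|.$$

*Proof.* First choose $r_0$ small. The discs must be disjoint, lie in $\operatorname{Re}\lambda>0$ and avoid $K$. Perturbations of size $O(r_0)$ must allow $N$ applications of Lemma 6 followed by Lemma 5. Then choose $\delta_0\le r_0$ so small that Lemma 3 applies to (15), with $j=N$, on the boundary circles and at $K$.

(i) Take $S\in\mathcal M_{\mathbf k}$ and $\theta$ with $\|p-e^{i\theta}S\|+\|\theta'\|<2\delta_0$. The fields

$$e^{is\theta}\big(S+s(e^{-i\theta}p-S)\big),\qquad 0\le s\le1,$$

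join $S$ to $p$ in $\mathcal E$. For each of them, and $\lambda$ on the circles, $\varphi$ is the first mode and grows at $+\infty$. So $A\ne0$ on the circles, and the argument principle gives the zeros.

Remove $\nu_N(p),\dots,\nu_1(p)$ in turn, using Lemma 6 with the same $\theta$. By (17), each step preserves the remaining zeros. The final field $p_0$ satisfies the hypothesis of Lemma 5, so

$$F(p)=H(p_0)\ge c\,d(p_0,S_0)^2.$$

If $p\in\mathcal M_{\mathbf k}$, then $p_0=S_0$ and $F(p)=0$.

(ii) Applying Lemma 7 $N$ times gives $d(p,\mathcal M_{\mathbf k^*})\le C\sqrt{F(p)}$, where $k_j^*=-\overline{k(\nu_j(p))}$. Now use Lemma 2(iii).

(iii) Normalize $\|g\|=1$, and choose $S,\theta$ as above with bound $\delta_0$. For $p+\tau g$, the matrix $W_\tau$ in (15) is affine in the real variable $\tau$. Extend it affinely to complex $|\tau|<\delta_0$.

Both $W_\tau$ and $Y_\tau$ decay exponentially. For real $\tau$, and $\lambda$ on the circles or equal to $K$, it follows that

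$$\frac{A(\lambda;p+\tau g)}{A(\lambda;p)}=e^{\ell(\lambda,\tau)-\ell(\lambda,0)},\qquad \ell=\int(W_\tau)_{11}\,dt+\int(W_\tau Y_\tau)_{11}\,dt.$$

The first integral is affine in $\tau$. The second is holomorphic in $\tau$ and bounded by $C\|W_\tau\|^2$. Cauchy's estimate gives $|\partial_\tau^2\ell|\le C$ for $|\tau|\le\delta_0/2$.

The argument principle and integration by parts give

$$\nu_j(p+\tau g)-\nu_j(p)=-\frac1{2\pi i}\oint\big(\ell(\lambda,\tau)-\ell(\lambda,0)\big)d\lambda.$$

Hence $|\partial_\tau^2\nu_j|\le C$. Since $\nu_j(p+\tau g)$ is bounded on an interval of fixed length, also $|\partial_\tau\nu_j|\le C$.

The integral in (16) is quadratic in $\tau$, with bounded second derivative. Altogether $|\partial_\tau^2F|\le C$. By (i),

$$0\le F(p)+\tau\,\partial_\tau F|_{\tau=0}+C\tau^2,\qquad |\tau|\le\delta_0/2.$$

If $F(p)>0$, take $\tau=\pm\frac12\delta_0\sqrt{F(p)}$, as in Glaeser's inequality. If $F(p)=0$, the derivative vanishes because $p$ is a minimum. ∎

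*Proof of (13).* We claim that

$$\frac d{dz}A(\lambda;\hat q(z))=\partial_\tau A(\lambda;\hat q-i\tau f)\big|_{\tau=0}. \tag{19}$$

Let $\Psi$ be the fundamental matrix of (7) for $\hat q(z)$ with $\Psi(-L)=I$. By (8),

$$\partial_z\Psi(L)=V(L)\Psi(L)-\Psi(L)V(-L)+\Psi(L)\int_{-L}^L\Psi^{-1}P[-if]\Psi\,dt.$$

The last term is the variation of $\Psi(L)$ in the direction $-if$.

Up to a constant factor, $A$ is the matrix element of $\Psi(L)$ between the left $\mu$-eigenvector of $U(L)$ and the right $\mu$-eigenvector of $U(-L)$. At both ends $V=2i\lambda U-i\operatorname{diag}(0,1,0)$, which acts on these vectors as $2i\lambda\mu$. The first two terms therefore cancel, which proves (19).

The analogue of (19) holds for $\int|u|^2$ and $\int(|v|^2-1)$ by integration by parts. It thus holds for $H$, for the simple zeros $\nu_j(\cdot)$, and for $F$.

Integrate Proposition 8(iii) along the segment from $q(0)$ to $\hat q(0)$, and then along $z$. (Use $\sqrt{F+h}$ and let $h\downarrow0$.) Since $\Phi(q(0))=0$, we get

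$$\Phi(\hat q(z))\le C\varepsilon(z) \tag{20}$$

as long as $d(\cdot,\mathcal M_{\mathbf k})<\delta_0$ and $F<1$ along this path. For small $\varepsilon_0$, estimate (20) and Proposition 8(ii) strictly improve both conditions. By continuity they hold along the whole path, and (13) follows. ∎

Estimate (20) also shows that the wave numbers read from the prediction are accurate to $C\varepsilon(z)$. These determine the soliton widths, velocities and powers.

#### 3.2.6. Full prediction error

**Lemma 9.** *Let $S=S_{\mathbf k,\mathbf c}$ and $S^*=S_{\mathbf k,\mathbf c^*}$. If $\delta=\|S^*-e^{i\theta}S\|+\|\theta'\|$ is small, then $c_j^*=e^{\zeta_j}c_j$ with*

$$\sum_j|\zeta_j|+\|e^{i\theta}-1\|\le C\delta.$$

*Proof.* Apply Lemma 6 $N$ times. This gives $\|\Pi_j^*-G\Pi_jG^{-1}\|_\infty\le C\delta$ for all $j$, and finally $\|e^{i\theta}-1\|_{\rm ul}\le C\delta$. Since $\|\theta'\|_{\rm ul}\le\delta$, we get $\|e^{i\theta}-1\|_\infty\le C\delta$. Hence $\|\Pi_j^*-\Pi_j\|_\infty\le C\delta$.

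The line of $\psi_j$ is the preimage of $\operatorname{ran}\Pi_j$ under $D_{j-1}(\lambda_j)\cdots D_1(\lambda_j)$. So $\xi_j^*$ and $\xi_j$ are within spherical distance $C\delta$. Evaluating at $t_j$ gives $|c_j^*/c_j-1|\le C\delta$.

Lemma 2(ii) now yields $\|(e^{i\theta}-1)S\|\le C\delta$. Use this where $|S|\ge1/2$, and use the uniform bound on the remaining set of bounded measure. ∎

*Proof of (14).* Take $0=z_0<\dots<z_n=z$, with $z_m=m$ for $m<n$. Note that $\varepsilon(0)>0$, because the bright component of $q(0)$ does not have compact support. By (13), choose phases $\theta_m$ and parameters $\mathbf c^m$ with

$$\|\hat q(z_m)-e^{i\theta_m}S(z_m;\mathbf c^m)\|+\|\theta_m'\|\le C\varepsilon(z_m),$$

starting from $\theta_0=0$ and $\mathbf c^0=\mathbf c$. Mollifying $\theta_m$ at unit scale preserves this bound and gives $\|\theta_m''\|+\|\theta_m'\|_\infty\le C\varepsilon(z_m)$.

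The residual of $e^{i\theta_m}S(\cdot;\mathbf c^m)$ is

$$e^{i\theta_m}\big(2i\theta_m'S'+i\theta_m''S-(\theta_m')^2S\big),$$

whose norm is at most $C\varepsilon(z_m)$. Lemma 1 on $[z_m,z_{m+1}]$ and the triangle inequality give

$$\big\|e^{i\theta_{m+1}}S(z_{m+1};\mathbf c^{m+1})-e^{i\theta_m}S(z_{m+1};\mathbf c^m)\big\|\le C\varepsilon(z_{m+1}).$$

Apply Lemma 9 with $\theta=\theta_m-\theta_{m+1}$ and sum over $m$. We obtain $c_j^n=e^{\zeta_j}c_j$ with

$$\sum_j|\zeta_j|+\|e^{i\theta_n}-1\|\le C\sum_{m=1}^n\varepsilon(z_m).$$

Lemma 2(ii) then gives $\|\hat q(z)-q(z)\|\le C\sum_{m=1}^n\varepsilon(z_m)$. At most $2+z-s$ grid points lie in $[s,z]$, so this is (14). Theorem 2 is proved. ∎

## 4. Weights of the loss function

In [1] the loss weights for the inverse problem were selected by numerical comparison. For the forward problem, the two theorems supply them. By the Cauchy–Schwarz inequality,

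$$\varepsilon(z)\le\varepsilon_\Omega(z)\le\varepsilon_\Omega(Z)\le\sqrt{2\,loss}.$$

**Corollary 10.** *For each wave in Theorem 1 or 2, every admissible prediction with $loss\le\varepsilon_0^2/2$ satisfies*

$$\max_{0\le z\le Z}\|\hat q(z)-q(z)\|\le C\sqrt{loss}.$$

*The constants do not depend on $Z$, on $L$, or on the size and weights of the network.*

The next result shows that, in bounds uniform in the window, $\Omega$ cannot be reduced by more than a constant factor.

**Theorem 3.** *Let $q$ and $\Omega$ be as in Theorem 1 or 2, and let $Z,\delta>0$.*

*(i) There is a sequence of sine-network predictions (3) with*

$$\|e(0)\|\to\delta,\qquad \int_0^Z\|f\|\to0,\qquad \liminf\|e(Z)\|\ge\tfrac12\delta\,\Omega(Z).$$

*(ii) Let $[s,s+h]\subset[0,Z]$ with $0<h\le1$. There is such a sequence with $\|e(0)\|\to0$, with $\|f(z)\|\to0$ uniformly outside $[s,s+h]$, and with*

$$\limsup\int_0^Z\|f\|\le8\delta,\qquad \liminf\|e(Z)\|\ge\tfrac12\delta\,\Omega(Z-s).$$

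*Proof.* In both cases $q\to(0,1)$ as $t\to+\infty$, uniformly on $[0,Z]$. The linearization of (2) at this state, in the second component, is

$$iw_z+w_{tt}+4\sigma\operatorname{Re}w=0.$$

For $\sigma=-1$ it has the solution $y(z)=1-4iz$. For $\sigma=1$ it has the solution $y(z)\cos(\sqrt2\,t)$, with $y(z)=e^{i\pi/4}e^{2z}$. In both cases $|y(0)|=1$, $|y(z)|\ge\Omega(z)/2$, and $|y|\le8$ on $[0,1]$.

Let $g$ be a real smooth bump supported in $[1,2]$. Let $g_n$ be $g(t/n)$ if $\sigma=-1$, and $g(t/n)\cos(\sqrt2\,t)$ if $\sigma=1$, normalized so that $\|g_n\|=1$. Put

$$p_n=q+\big(0,\ \delta\,y(z)g_n(t)\big).$$

As $n\to\infty$, the terms containing derivatives of the envelope tend to zero in $L^2$. Also $q\to(0,1)$ uniformly on the support of $g_n$, and $\|g_n\|_\infty\to0$. Hence $\|f[p_n]\|\to0$ uniformly on $[0,Z]$, and $p_n$ has the properties in (i).

For (ii), replace $y(z)$ by $m(z)y(z-s)$, where $m$ increases smoothly from $0$ to $1$ on $[s,s+h]$. The residual becomes $(0,\,i\delta\,m_z\,y(z-s)g_n)+o(1)$, which gives the stated bounds.

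Finally insert $p_n$ for $\mathcal N$ in (3), with $L$ large, and approximate it in $C^2$ by a trigonometric polynomial. This changes the error and the residual by arbitrarily small amounts. ∎

## 5. Conclusion

The five kinds of waves on a nonzero background studied in [1] now have a loss that certifies the prediction at every distance. For bright-dark solitons the result covers any number of solitons with distinct wave numbers, uniformly through molecules and collisions. The shape error is bounded by the accumulated defect, and the full error by a linearly weighted defect. For rogue waves the amplification is $e^{2\rho^2z}$ in the original variables, whatever the peak height. With total defect $\varepsilon$, the sharp guaranteed prediction distances are of order $1/\varepsilon$ and $\log(1/\varepsilon)$, respectively.

The results are analytical, and no training experiments were performed. They concern the integrals in (5), so a sampled loss must be supplemented by a quadrature bound. They do not assert that a particular optimizer reaches a small loss, and the constants have not been evaluated numerically. The bright-bright solitons and the coefficient identification problem of [1] are not treated. It remains open whether the linear law persists for repeated wave numbers or for nonintegrable couplings.
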